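\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tet}{\theta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[The Waring--Goldbach problem with repeated primes]{On the Waring--Goldbach problem\\ with repeated primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P32, 11P05, 11P55, 11B30.}

\begin{abstract}
Hua showed that every large integer satisfying a congruence condition is the sum of $(4+o(1))k\log k$ $k$th powers of primes. We show that half as many primes suffice if a vanishing proportion of them may be repeated a bounded number of times. Thus every large integer is the sum of $O_k(1)$ $k$th powers of primes, of which at most $(2+o(1))k\log k$ are distinct. The same bound holds in Waring's problem for an arbitrary polynomial. The proof replaces half of the diminishing ranges argument by one based on clusters of primes and polynomial progressions.
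\end{abstract}
\maketitle

\section{Introduction}
It is conjectured that $k+1$ $k$th powers of primes suffice to represent every large integer for which there is no local obstruction. Progress is measured by the function $H(k)$, which we now recall. Let $K(k)$ be the product, over the primes $p$ with $(p-1)\mid k$, of the least power of $p$ not dividing $k$, with an extra factor $2$ when $k$ is even. Then $H(k)$ is the least $s$ for which every large $n\equiv s\pmod{K(k)}$ has a representation
\begin{equation}\label{1.1}
n=p_1^k+\dots+p_s^k
\end{equation}
in primes.

Hua \cite{Hua38} proved that $H(k)\le 2^k+1$. For small exponents this has been refined many times, and one now has $H(3)\le 8$ \cite{DLLSZ} and $H(4)\le 13$ \cite{Zhao}. For large exponents, Hua \cite{Hua65} obtained the bound $H(k)\le (4+o(1))k\log k$. Kumchev and Wooley \cite{KW16,KW17} improved the secondary terms, and showed that for large $k$ one has
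\begin{equation}\label{1.2}
H(k)\le (4k-2)\log k-(2\log 2-1)k-3.
\end{equation}
We know of no published improvement of the leading constant, which survived even the proof of the main conjecture in Vinogradov's mean value theorem. In Waring's problem, by contrast, Chow and Dietmann \cite{CD} have recently shown that $G(k)\ll k$. Their argument depends on factorising the variables, and so does not apply to primes.

In this paper we ask how many \emph{different} primes are needed. Let $H^*(k)$ be the least $s$ for which there is a constant $C$ such that every large integer $n$ can be written as
\begin{equation}\label{1.3}
n=c_1p_1^k+\dots+c_sp_s^k,\qquad c_i\in\{0,1,\dots,C\}.
\end{equation}
A counting argument gives $H^*(k)\ge k+1$. Also $H^*(k)\le H(k)+1$, since one repeated prime disposes of the congruence condition. Bounded coefficients have no effect on the exponents in the estimates used to prove \eqref{1.2}, so the classical method gives the constant $4$ here too. We halve it.

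\begin{theorem}\label{th1}
As $k\to\infty$, one has $H^*(k)\le (2+o(1))k\log k$. Moreover, it suffices to allow $o(k\log k)$ of the coefficients in \eqref{1.3} to exceed $1$.
\end{theorem}

For almost all integers, the classical method requires $(2+o(1))k\log k$ primes, and this constant is halved as well.

\begin{theorem}\label{th2}
There are $s\le (1+o(1))k\log k$ and $C$, depending only on $k$, such that all but $O_k(x^{1-1/(3k^2)})$ of the positive integers $n\le x$ have a representation \eqref{1.3}.
\end{theorem}

We make no use of the multiplicative nature of $k$th powers. For a general integer-valued polynomial the methods based on factorisation are unavailable even when the variables are unrestricted. Local obstructions can then force the number of summands to be as large as $2^k-1$ (see \cite{Hua40}), which makes the number of distinct summands a natural quantity to study.

\begin{theorem}\label{th3}
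There is an $s=s(k)\le (2+o(1))k\log k$ with the following property. Let $\psi$ be an integer-valued polynomial of degree $k$, with positive leading coefficient and with no fixed prime divisor. Then every large integer is the sum of $O_\psi(1)$ values $\psi(x)$, where $x$ takes at most $s$ distinct positive integral values.
\end{theorem}

We do not improve the bound for $H(k)$ itself, nor do we reach a bound linear in $k$. The repetitions are essential to our argument, and the constant $C$ that it produces grows rapidly with $k$.

We briefly describe the method. Sums of $s$ $k$th powers of primes in diminishing ranges below $P$ occupy a proportion about $P^{-\Delta}$ of the integers up to $P^k$, where $\Delta=k(1-1/k)^s$. Estimates of Weyl type take over when $\Delta$ is about $1/k$. It costs $k\log k$ primes to bring $\Delta$ down to a small constant, and as many again to reach $1/k$. Two such sets are needed, and this accounts for the constant $4$. We carry out the second stage with $o(k\log k)$ primes.

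By a theorem of Maynard \cite{May}, there are many $x$ for which $k+1$ bounded translates $x+a_i$ are prime. The polynomials $(x+a_i)^k$ span all polynomials of degree at most $k$. If negative coefficients were allowed, one could therefore produce a linear polynomial, as in Wright's easier Waring problem \cite{Wri}. With positive coefficients we control only differences, and the examples of Haight \cite{Hai} and Ruzsa \cite{Ruz} show that a set with many differences may have few sums. However, the same $k+1$ primes give all the numbers $B(y)+y$, $B(y)+y^2$, \dots, $B(y)+y^T$, for a certain function $B$. Using Peluse's inverse theorem \cite{Pel} for polynomial progressions, we show that adding one of these divides $\Delta$ by a factor proportional to $T$. The obstruction is concentration in short arithmetic progressions, and we remove this separately, by means of the numbers $B(y)+jy$.

We set up the argument in \S2. The obstruction just mentioned is removed in \S3, and polynomial progressions are treated in \S4. In \S5 we iterate these two steps and deduce the theorems.

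Throughout, $k$ is large and $\psi$ is a fixed polynomial as in Theorem \ref{th3}. For Theorems \ref{th1} and \ref{th2} we take $\psi(x)=x^k$. The basic parameter is a large number $P$. Implicit constants may depend on $\psi$ and on any other fixed quantities, but not on $P$. We write $F\lesssim G$ when $F\ll P^\eps G$ for each $\eps>0$. The letter $p$ denotes a prime, $e(x)=e^{2\pi \mathrm{i}x}$, and a star on a sum restricts it to reduced residues.

\section{Weights and blocks}
Put $N=P^k$ and $V=\lfloor P^{1/2}\rfloor$. A \emph{window} is a set $(iV,(i+1)V]\cap\Z$ with $i\in\Z$. A \emph{cell of modulus $q$} is the intersection of a window with a residue class modulo $q$. Any translate of a cell is covered by two cells of the same modulus.

A \emph{weight} is a function $\mu:\Z\to[0,\infty)$, and we write $\mu(S)=\sum_{u\in S}\mu(u)$. We call $\mu$ \emph{admissible} if it is supported in $[0,O(N)]$ and satisfies
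\[
1\ll\mu(\Z)\le 1\qquad\text{and}\qquad \mu(J)\lesssim V/N\quad\text{for all windows $J$}.
\]
We say that $\mu$ has \emph{excess} $E$ if $\mu(u)\lesssim E/N$ for all $u$. It is \emph{$(A,\gam,Q)$-spread} if
\[
\mu(I)\lesssim Aq^{\gam-1}V/N
\]
for all cells $I$ of modulus $q\le Q$. In particular, an admissible weight is $(1,1,Q)$-spread for every $Q$. We start from the usual diminishing ranges.

\begin{lemma}\label{lem2.1}
Fix $\Delta$ with $0<\Delta\le 1/2$, and let $s=\lceil k\log(k/\Delta)\rceil$. There is an admissible weight of excess $P^\Delta$ supported on integers of the form $\psi(p_1)+\dots+\psi(p_s)$.
\end{lemma}

\begin{proof}
Put $P_i=P^{(1-1/k)^{i-1}}$ and $N_i=P_i^k$, so that $P_i=N_i/N_{i+1}$. Let $\mu$ be the distribution of $\psi(p_1)+\dots+\psi(p_s)$, where the $p_i\in(P_i,2P_i]$ are chosen uniformly and independently. The number of choices is $\gtrsim N/N_{s+1}$.

Suppose that the sum lies in a given interval of length $Z$, where $1\le Z\le N$. When $p_1,\dots,p_{i-1}$ are known, $\psi(p_i)$ is confined to an interval of length $O(Z+N_{i+1})$. Since $\psi'\gg N_{i+1}$ on $[P_i,2P_i]$, the number of possibilities for $p_i$ is
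\[
\ll\min\Bigl(P_i,\,1+\frac{Z}{N_{i+1}}\Bigr)\ll\frac{\min(N_i,Z)}{\min(N_{i+1},Z)}.
\]
The product telescopes, and so the interval has mass $\lesssim\max(Z,N_{s+1})/N$. As $N_{s+1}\le P^\Delta$, the lemma follows on taking $Z=V$ and $Z=1$.
\end{proof}

A \emph{block} is an integer $c_0\psi(p_0)+\dots+c_k\psi(p_k)$, where $P^{1/4}\le p_i\le 3P$ and the $c_i$ are positive integers of size $O(1)$.

\begin{lemma}\label{lem2.2}
Let $\Phi\subset\Z[y]$ be a fixed finite set of polynomials of degree at most $k$ without constant term, and let $P^{1/4}\le X\le P$. Then there are an integer $Y\asymp X$, a set $\mathcal Y\subseteq[1,Y]\cap\Z$ with $|\mathcal Y|\gtrsim Y$, and a function $B:\mathcal Y\to\Z$, such that $B(y)+\phi(y)$ is a block for all $y\in\mathcal Y$ and $\phi\in\Phi$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.4]{May}, there is a finite set $\mathcal A$ of positive integers, depending only on $k$, such that for $\gg X(\log X)^{-|\mathcal A|}$ integers $x\in[X,2X]$ at least $k+1$ of the numbers $x+a$ $(a\in\mathcal A)$ are prime. Hence there are distinct $a_0,\dots,a_k\in\mathcal A$ and a set $\mathcal X\subseteq[X,2X]$, with $|\mathcal X|\gtrsim X$, such that $x+a_0,\dots,x+a_k$ are all prime when $x\in\mathcal X$.

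By Taylor's formula and the non-vanishing of Vandermonde's determinant, the polynomials $\psi(x+a_i)$ form a basis for the rational polynomials of degree at most $k$. So there is a positive integer $b\ll1$ such that $bx,bx^2,\dots,bx^k$ are combinations of them with bounded integer coefficients. The same is then true of $\phi(bx)$ for $\phi\in\Phi$. We take $\mathcal Y=\{bx:x\in\mathcal X\}$ and $B(bx)=c\sum_i\psi(x+a_i)$, where $c$ is a sufficiently large fixed integer.
\end{proof}

An \emph{extension} of an admissible weight $\mu$ is a weight $\mu'$ with $\mu'(\Z)\gg1$ and $\mu'\le\mu*\nu$, where $\nu$ is a probability distribution on blocks. An extension is admissible, and it inherits from $\mu$ any excess and any spread property.

Given $\mu$ and the data of Lemma \ref{lem2.2}, we shall work with the measure
\begin{equation}\label{2.1}
\pi(u,y)=|\mathcal Y|^{-1}\mu(u-B(y))\qquad(u\in\Z,\ y\in\mathcal Y).
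\end{equation}
It has total mass $\mu(\Z)$ and is supported where $u\ll N$. For each $\phi\in\Phi$, its image under the map $(u,y)\mapsto u+\phi(y)$ is an extension of $\mu$.

\section{Distribution in short arithmetic progressions}
In this section we show that one block reduces the exponent $\gam$ by a constant factor. The reason is that the residues of $u+jy$ modulo $q$, for two values of $j$, essentially determine those of $u$ and $y$. Some care is needed because different values of $j$ may involve different moduli.

\begin{lemma}\label{lem3.1}
Fix $\Delta>0$ and $\gam,\eta\in(0,1]$, and put
\[
E=P^\Delta,\qquad A=E^\eta,\qquad t=\lceil 8(\gam\eta)^{-2}\rceil.
\]
Let $1\le Q^t\le P^{1/4}$. Suppose that $\mu$ is admissible, has excess $E$, and is $(A,\gam,Q^t)$-spread. Then $\mu$ has an extension which is $(A^{16/\gam},3\gam/4,Q)$-spread.
\end{lemma}

\begin{proof}
Write $A'=A^{16/\gam}$ and $\gam'=3\gam/4$. Apply Lemma \ref{lem2.2} with $X=P^{1/4}$ and $\Phi=\{y,2y,\dots,ty\}$, noting that $tY\le V$. Let $\mu_j$ be the image of the measure \eqref{2.1} under $(u,y)\mapsto u+jy$.

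We prune each $\mu_j$ in stages $q=1,2,\dots,\lfloor Q\rfloor$. At stage $q$ we remove all the mass from each cell of modulus $q$ whose remaining mass exceeds $A'q^{\gam'-1}V/N$. Let $\mathcal F_j$ be the family of cells so emptied, each labelled by its modulus. What is left of $\mu_j$ is $(A',\gam',Q)$-spread, and we need only show that it has mass $\gg1$ for some $j$. It is therefore enough to prove that $\pi(\mathcal B)=o(1)$, where $\mathcal B$ is the set of $(u,y)$ such that $u+jy$ lies in a cell of $\mathcal F_j$ for every $j\le t$.

We note two properties of $\mathcal F_j$. Since each window has mass $\lesssim V/N$, the modulus $q$ of a cell in $\mathcal F_j$ satisfies $q^{1-\gam'}\gtrsim A'$, and hence
\begin{equation}\label{3.1}
q\ge A^{12/\gam}.
\end{equation}
Next, let $I$ be a cell of modulus $g\le Q$, and let $R\ge1$. After stage $g$, the mass remaining in $I$ is at most $A'g^{\gam'-1}V/N$. A subcell of modulus $gr$ with $1<r\le R$, if emptied, takes away more than $A'(gR)^{\gam'-1}V/N$ of this mass. Thus
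\begin{equation}\label{3.2}
\#\{I'\in\mathcal F_j:\ I'\subseteq I,\ I'\text{ has modulus $gr$ for some integer $r\le R$}\}\le 1+R^{1-\gam'}.
\end{equation}

Fix a window $J$ and a non-empty set $S\subseteq\{1,\dots,t\}$. Call a sequence of cells $I_j\in\mathcal F_j$ $(j\in S)$ \emph{compatible} if some $(u,y)\in J\times\mathcal Y$ satisfies
\begin{equation}\label{3.3}
u+jy\in I_j\qquad(j\in S).
\end{equation}
Let $q_j$ be the modulus of $I_j$, and let $q_S\le Q^t$ be the least common multiple of the $q_j$ with $j\in S$. The congruences implicit in \eqref{3.3} define a coset of the lattice
\[
\Lambda_S=\{(u,y)\in\Z^2:\ q_j\mid u+jy\text{ for all }j\in S\}.
\]
Let $D_S$ be the index of this lattice. On the coset, $y$ runs over one class modulo $D_S/q_S$, which is a divisor of $q_S$. For each such $y$, the variable $u$ runs over one class modulo $q_S$. Since $q_S\ll Y$, our hypotheses on $\mu$ show that the solutions of \eqref{3.3} with $u\in J$ have $\pi$-measure
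\begin{equation}\label{3.4}
\lesssim\frac{q_S}{D_S}\cdot\min(E,Aq_S^\gam)\frac{V}{q_SN}=\min(E,Aq_S^\gam)\frac{V}{D_SN}.
\end{equation}

We claim that the number of compatible sequences with $D_S\le D$ is $\lesssim D^{1-\gam'}$. Choose the cells one at a time. When we come to $I_j$, the previous congruences define a coset on which $u+jy$ runs over a single class modulo some $G\le Q^t$. Put $g=(q_j,G)$ and $r_j=q_j/g$. There are $\lesssim1$ possibilities for $g$. Given $g$, the cell $I_j$ lies in one of two specified cells of modulus $g$, one in $J$ and one in the next window. By \eqref{3.2}, there are therefore $\lesssim R_j^{1-\gam'}$ possibilities for $I_j$ with $r_j\le R_j$. The new congruence multiplies the index by exactly $r_j$, so that $\prod r_j=D_S$. The claim follows on dividing the ranges of the $r_j$ dyadically.

We combine this claim with \eqref{3.4}, and sum over the $O(N/V)$ relevant windows. It follows that the pairs $(u,y)$ satisfying \eqref{3.3} for some sequence with $q/2<q_S\le q$ and $D/2<D_S\le D$ have $\pi$-measure
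\begin{equation}\label{3.5}
\lesssim\min(E,Aq^\gam)D^{-3\gam/4}.
\end{equation}
Consider the two conditions
\begin{equation}\label{3.6}
q_S\ge E^{2/\gam}\qquad\text{and}\qquad t!\,D_S\ge q_S^{3/2}.
\end{equation}
Under the first, the expression \eqref{3.5} is $O(E^{-1/2})$, since $D_S\ge q_S$. Under the second, it is $O(Aq^{-\gam/8})$, which is $O(A^{-1/2})$ by \eqref{3.1}. There are only $O((\log P)^2)$ choices for $S$ and the dyadic ranges. So it remains to show that, for any cells $I_j\in\mathcal F_j$ $(1\le j\le t)$, some non-empty $S$ satisfies one of the conditions \eqref{3.6}.

Let $|S|\ge2$. For a prime $p$, let $v_1\ge v_2$ be the two largest $p$-adic valuations of the $q_j$ with $j\in S$, attained at $j_1\ne j_2$. On $\Lambda_S$ one has $p^{v_2}\mid(j_1-j_2)y$, and so $p^{v_1+v_2}\mid t!\,D_S$. On the other hand, the valuation of $\prod_{j\in S}(q_S/q_{S\setminus\{j\}})$ is $v_1-v_2$. Hence
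\[
t!\,D_S\prod_{j\in S}\frac{q_S}{q_{S\setminus\{j\}}}\ge q_S^2.
\]
Suppose that the second condition in \eqref{3.6} fails for every $S$. Then this product exceeds $q_S^{1/2}$, and there is a $j\in S$ with
\[
\log q_{S\setminus\{j\}}\le\Bigl(1-\frac1{2|S|}\Bigr)\log q_S.
\]
Starting from $S_0=\{1,\dots,t\}$, we remove such indices until one is left. In view of \eqref{3.1}, this gives
\[
\eta\log E\le\prod_{i=2}^t\Bigl(1-\frac1{2i}\Bigr)\log q_{S_0}\le(2/t)^{1/2}\log q_{S_0}\le\tfrac12\gam\eta\log q_{S_0}.
\]
Thus $S_0$ satisfies the first condition in \eqref{3.6}, and the lemma follows.
\end{proof}

\section{Polynomial progressions}
We now show that one block greatly reduces the excess of a well spread weight. Our main tool is the following case of Peluse's inverse theorem \cite[Theorem 3.3]{Pel} (see also \cite[Theorem 6.1]{KMT}). It is important that the bounds are polynomial in $\delta$.

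\begin{lemma}\label{lem4.1}
For each $T\ge2$ there is a positive integer $C_0=C_0(T)$ with the following property. Let $1\le l<T$ and $0<\delta<1$. Suppose that $f_0,f_l,\dots,f_T:\Z\to[-1,1]$ are supported in a common interval of length $4Y^T$, and that
\[
\Bigl|\sum_u\sum_{1\le y\le Y}f_0(u)\prod_{i=l}^Tf_i(u+y^i)\Bigr|\ge\delta Y^{T+1}.
\]
Then either $Y\ll\delta^{-C_0}$, or there are positive integers $q$ and $Z$, with $q\ll\delta^{-C_0}$ and $\delta^{C_0}Y\ll Z\le Y$, such that
\[
\sum_u\Bigl|\frac1Z\sum_{1\le v\le Z}f_l(u+qv)\Bigr|\gg\delta^{C_0}Y^T.
\]
\end{lemma}

This allows us to replace a function by its major arc part, and we need to know that the major arc part of a well spread set is small. The next two lemmata are a crude form of the global hypercontractivity of Keevash, Lifshitz, Long and Minzer \cite{KLLM}. Inequalities of this kind were applied to rational frequencies by Green and Sawhney \cite{GS}. We prove what we need.

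\begin{lemma}\label{lem4.2}
For each integer $m\ge2$ there is a $\rho\in(0,1)$ with the following property. Let $v_1,\dots,v_n$ be independent random variables, each taking finitely many values. For $S\subseteq\{1,\dots,n\}$, let $h_S$ be a function of $v_S=(v_i)_{i\in S}$, with values in a Hilbert space, which has mean zero in each $v_i$ with $i\in S$. Then
\[
\E\Bigl\|\sum_S\rho^{|S|}h_S\Bigr\|^{2m}\le\sum_S\E\Bigl(\sum_{U\supseteq S}\E\bigl(\|h_U\|^2\,\big|\,v_S\bigr)\Bigr)^m.
\]
\end{lemma}

\begin{proof}
For vectors $a$ and $b$, one has
\[
\|a+b\|^{2m}=\|a\|^{2m}+2m\|a\|^{2m-2}\,\mathrm{Re}\langle a,b\rangle+O_m\bigl(\|a\|^{2m-2}\|b\|^2+\|b\|^{2m}\bigr).
\]
So if $\rho$ is small enough in terms of $m$, and $\xi$ is a random vector of mean zero, then
\begin{equation}\label{4.1}
\E\|a+\rho\xi\|^{2m}\le\bigl(\E\|a+\xi\|^2\bigr)^m+\E\|\xi\|^{2m}.
\end{equation}
We use induction on $n$, the case $n=0$ being trivial. Apply \eqref{4.1} in the variable $v_n$, with
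\[
a=\sum_{S\not\ni n}\rho^{|S|}h_S\qquad\text{and}\qquad\xi=\sum_{S\not\ni n}\rho^{|S|}h_{S\cup\{n\}},
\]
and average over the other variables. To the first term on the right we apply the inductive hypothesis for the functions $h_S+h_{S\cup\{n\}}$, regarded as taking values in the Hilbert space of square-integrable functions of $v_n$. This gives the terms of the asserted bound with $n\notin S$. To the second term we apply it for the functions $h_{S\cup\{n\}}$, with $v_n$ fixed. This gives the terms with $n\in S$.
\end{proof}

\begin{lemma}\label{lem4.3}
Fix an integer $m\ge2$, and let $1\le Q\le P^{1/(20m)}$ and $Q^{-1}\le\tet\le1$. Let $J$ be a window, and suppose that $f:J\to[0,1]$ has mean at most $\tet$ on every cell in $J$ of modulus at most $Q$. Put
\[
\widehat f(\alpha)=\frac1V\sum_{u\in J}f(u)e(-\alpha u)\qquad\text{and}\qquad g(v)=\sum_{q\le Q}\,\sideset{}{^*}\sum_{a\bmod q}\widehat f(a/q)e(av/q).
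\]
Then $\sum_{v\in J}|g(v)|^{2m}\lesssim\tet^mV$.
\end{lemma}

\begin{proof}
Let $\E$ denote the mean over $v$ modulo $\lfloor Q\rfloor!$. The coefficients of the trigonometric polynomial $|g|^{2m}$ have absolute sum at most $Q^{4m}$, and its frequencies have denominators at most $Q^{2m}$. Its mean over $J$ therefore differs from $\E|g|^{2m}$ by $O(Q^{6m}/V)$, which is $O(\tet^m)$. So it suffices to bound $\E|g|^{2m}$.

By the Chinese remainder theorem, $v$ consists of independent components $v_p$, one for each prime $p\le Q$. Write $g=\sum_Ug_U$, where $g_U$ collects the terms in which $U$ is the set of prime divisors of $q$. When $g_U\ne0$, one has $c^{|U|}\lesssim1$ for each fixed $c>0$. Hence Lemma \ref{lem4.2}, with $h_U=\rho^{-|U|}g_U$, gives
\begin{equation}\label{4.2}
\E|g|^{2m}\lesssim\sum_S\E\,\Sigma_S^m,
\end{equation}
where, by orthogonality,
\[
\Sigma_S=\sum_{U\supseteq S}\E\bigl(|g_U|^2\,\big|\,v_S\bigr)=\E\Bigl(\Bigl|\sum_{U\supseteq S}g_U\Bigr|^2\,\Big|\,v_S\Bigr).
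\]

Let $d$ run over the integers up to $Q$ whose set of prime divisors is $S$. Their number is at most $Q^\eps\prod_{p\in S}(p^\eps-1)^{-1}\ll Q^\eps$. Writing $\mu_0$ for the M\"obius function, we find from the formula for Ramanujan's sum that
\[
\sum_{U\supseteq S}g_U(v)=\sum_d\sum_{h\mid d}\mu_0(d/h)\sum_{\substack{r\le Q/d\\ (r,d)=1}}\,\sideset{}{^*}\sum_{b\bmod r}e(bv/r)\,\frac hV\sum_{\substack{u\in J\\ u\equiv v\ (\mathrm{mod}\ h)}}f(u)e(-bu/r).
\]
Fix $d$, $h$ and $v_S$. The innermost sum is then over a fixed cell of modulus $h$, and the functions $e(bv/r)$ are orthonormal in the remaining components of $v$. Since $(h,r)=1$, the large sieve inequality on this cell shows that the sum over $r$ and $b$ has mean square
\[
\ll\frac{h^2}{V^2}\Bigl(\frac Vh+Q^2\Bigr)\frac{\tet V}h\ll\tet.
\]
It follows that $\Sigma_S\lesssim\tet$ for all $S$ and $v_S$. In particular, $\E|g|^2=\Sigma_\emptyset\lesssim\tet$. By \eqref{4.2}, we conclude that
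\[
\E|g|^{2m}\lesssim\tet^{m-1}\sum_S\E\,\Sigma_S=\tet^{m-1}\sum_U2^{|U|}\E|g_U|^2\lesssim\tet^m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem4.4}
Let $2\le T\le k$. There are positive numbers $C_1$ and $\tau_1$, depending only on $T$, with the following property. Fix $\tau$ with $0<\tau\le\tau_1$, put $\tet=P^{-\tau}$, and let $Y\asymp P$ be an integer. Suppose that $f_1,\dots,f_T:\Z\to[0,1]$ are supported in $[0,O(N)]$ and have mean at most $\tet$ on every cell of modulus at most $\tet^{-C_1}$. Then
\[
\sum_u\sum_{1\le y\le Y}\prod_{i=1}^Tf_i(u+y^i)\ll\tet^{(T-1)/4}NY.
\]
\end{lemma}

\begin{proof}
Put $C_1=C_0T+1$, $Q=\tet^{-C_1}$, $m=2C_1+2$ and $\tau_1=1/(20mC_1)$. Write
\[
\Upsilon_l=\sum_u\sum_{1\le y\le Y}\prod_{i=l}^Tf_i(u+y^i).
\]
Since $\Upsilon_T\ll NY$, it suffices to show that
\begin{equation}\label{4.3}
\Upsilon_l\le\tet^{1/4}\Upsilon_{l+1}+O(\tet^TNY)\qquad(1\le l<T).
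\end{equation}

Define $g:\Z\to\mathbb R$ by applying the construction of Lemma \ref{lem4.3} to $f_l$ on each window separately. Let $g^\flat$ agree with $g$ where $|g|\le\tet^{1/4}$ and vanish elsewhere, and put $h=f_l-g^\flat$. Then $|h|\le2$, and $g^\flat$ contributes at most $\tet^{1/4}\Upsilon_{l+1}$ to $\Upsilon_l$. The relevant values of $u$ are covered by $O(N/Y^T)$ intervals $\mathcal I$ of length $Y^T$. So \eqref{4.3} will follow if each such interval satisfies
\[
\Bigl|\sum_{u\in\mathcal I}\sum_{1\le y\le Y}h(u+y^l)\prod_{i=l+1}^Tf_i(u+y^i)\Bigr|\le2\tet^TY^{T+1}.
\]

Suppose that this fails. We may replace all our functions by zero outside the windows that meet $\mathcal I+[0,Y^T]$. Apply Lemma \ref{lem4.1} with $\delta=\tet^T$, with $f_0$ the indicator function of $\mathcal I$, and with $h/2$ in place of $f_l$. As $\delta^{-C_0}=\tet Q$, we obtain $q\le Q$ and $Y/Q\le Z\le Y$ with
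\begin{equation}\label{4.4}
\sum_u\Bigl|\frac1Z\sum_{1\le v\le Z}h(u+qv)\Bigr|\gg\frac{Y^T}{\tet Q}.
\end{equation}

Now $h=(g-g^\flat)+(f_l-g)$. Since $|g-g^\flat|\le\tet^{-m/2}|g|^{2m}$, Lemma \ref{lem4.3} shows that the first part contributes $\lesssim\tet^{m/2}Y^T=\tet Y^T/Q$ to the left side of \eqref{4.4}.

For the second part, recall that distinct fractions with denominators at most $Q$ are at least $Q^{-2}$ apart. On each window we therefore have $\widehat g(b/q)=\widehat{f_l}(b/q)+O(Q^4/V)$ for all $b$, and so the sum of $f_l-g$ over any cell of modulus $q$ is $O(Q^4)$. The progression $u+qv$ $(1\le v\le Z)$ consists of $O(qZ/V)$ complete cells and at most two partial ones, and $f_l-g\ll Q^2$. Thus the mean of $f_l-g$ on this progression is
\[
\ll Q^5/V+Q^2V/Z\ll Q^5P^{-1/2}\le Q^{-1}.
\]
It vanishes for all but $O(Y^T)$ values of $u$. The left side of \eqref{4.4} is therefore $O(Y^T/Q)$. This contradiction proves \eqref{4.3}.
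\end{proof}

\begin{lemma}\label{lem4.5}
Let $M\ge2$ be an integer, and let $k>32M$. There are positive numbers $C_2$ and $\Delta_2$, depending only on $M$, with the following property. Fix $\Delta$ with $0<\Delta\le\Delta_2$, and put $E=P^\Delta$. Suppose that $\mu$ is admissible, has excess $E$, and is $(E^{1/(2M)},0,E^{C_2})$-spread. Then $\mu$ has an extension of excess $E^{1/M}$.
\end{lemma}

\begin{proof}
Put $T=32M+1$ and $\tet=E^{-1/(4M)}$, and take $C_2=C_1$ and $\Delta_2=\tau_1$. Apply Lemma \ref{lem2.2} with $X=P$ and $\Phi=\{y,y^2,\dots,y^T\}$. Let $\mu_i$ be the image of the measure \eqref{2.1} under $(u,y)\mapsto u+y^i$, and put
\[
U_i=\{u\in\Z:\ \mu_i(u)>E^{1/M}/N\}.
\]
For a cell $I$ of modulus $q\le E^{C_2}$, we have
\[
|U_i\cap I|\le E^{-1/M}N\mu_i(I)\lesssim\tet^2V/q.
\]
Hence the indicator functions of the $U_i$ satisfy the hypotheses of Lemma \ref{lem4.4}. Since $\pi(u,y)\lesssim E/(NY)$, the pairs $(u,y)$ with $u+y^i\in U_i$ for every $i\le T$ have $\pi$-measure $\lesssim E\tet^{8M}=E^{-1}$. It follows that $\mu_i(\Z\setminus U_i)\gg1$ for some $i$. The restriction of $\mu_i$ to $\Z\setminus U_i$ is the required extension.
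\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}
Many applications of Lemma \ref{lem3.1} are needed before Lemma \ref{lem4.5} can be used. However, spread properties pass to extensions, and so this cost can be shared among equally many applications of Lemma \ref{lem4.5}.

\begin{lemma}\label{lem5.1}
Let $M\ge2$ be an integer, and let $k>32M$. There are integers
\[
s\le k\log k+C_3k\qquad\text{and}\qquad r\le\frac{2\log k}{\log M}+C_3,
\]
where $C_3$ depends only on $M$, and an admissible weight of excess $P^{1/(4k)}$ supported on sums of $s$ values $\psi(p)$ and $r$ blocks.
\end{lemma}

\begin{proof}
Put $\gam_i=(3/4)^i$, and choose $\ell\ge1$ with $\gam_\ell\le1/(4MC_2)$. Let $E=P^\Delta$. Starting from $\eta_\ell=\frac14M^{-\ell}$ and $Q_\ell=E^{C_2}$, define
\[
\eta_i=\gam_i\eta_{i+1}/16,\qquad t_i=\lceil8(\gam_i\eta_i)^{-2}\rceil,\qquad Q_i=Q_{i+1}^{t_i}\qquad(0\le i<\ell).
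\]
There is a positive number $\Delta_0\le\min(\Delta_2,1/2)$, depending only on $M$, such that $Q_0\le P^{1/4}$ whenever $\Delta\le\Delta_0$.

Let $0<\Delta\le\Delta_0$, and consider an admissible weight of excess $E$. It is $(E^{\eta_0},\gam_0,Q_0)$-spread. After $\ell$ applications of Lemma \ref{lem3.1}, we reach a weight of excess $E$ which is $(E^{\eta_\ell},\gam_\ell,E^{C_2})$-spread. Put $E_i=E^{M^{-i}}$. When $0\le i<\ell$ and $q\le E_i^{C_2}$, one has
\[
E^{\eta_\ell}q^{\gam_\ell}\le E_i^{1/(4M)}E_i^{1/(4M)}=E_i^{1/(2M)}.
\]
So this weight and its successive extensions are $(E_i^{1/(2M)},0,E_i^{C_2})$-spread for all $i<\ell$. We may therefore apply Lemma \ref{lem4.5} with $E_0,E_1,\dots,E_{\ell-1}$ in turn. Altogether, $2\ell$ blocks replace $\Delta$ by $\Delta M^{-\ell}$.

To prove the lemma, we start with the weight given by Lemma \ref{lem2.1} for $\Delta=\Delta_0$, and carry out this procedure $\lceil\log(4k)/(\ell\log M)\rceil$ times.
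\end{proof}

We finish with the circle method. Let $w=3k+1$, let $X$ be large, and put $P=X/\log X$. For Theorems \ref{th1} and \ref{th2} we use the sum
\[
F(\alpha)=\sum_{X<p\le2X}e(\alpha p^k).
\]
Let $\mathfrak M$ be the set of $\alpha\in[0,1)$ with $|q\alpha-b|\le X^{1/3-k}$ for some integers $b$ and $1\le q\le X^{1/3}$, and let $\mathfrak m=[0,1)\setminus\mathfrak M$. By \cite[Lemma 2.2]{KW16}, one has $F(\alpha)\ll X^{1-1/(6k^2)}$ on $\mathfrak m$, and hence
\begin{equation}\label{5.1}
\sup_{\alpha\in\mathfrak m}|F(\alpha)|^w\ll X^{w-1/(3k)}.
\end{equation}
On the major arcs we use the asymptotic formula of Liu \cite{Liu}, together with the positivity of the singular series \cite[Theorem 12]{Hua65}, as in \cite[\S4]{KW16}. With $a=1$, $R=K(k)$ and $m_0=w$, these give
\begin{equation}\label{5.2}
\int_{\mathfrak M}F(\alpha)^we(-m\alpha)\,{\rm d}\alpha\gtrsim X^{w-k}
\end{equation}
for all integers $m\equiv m_0\pmod R$ with $2\le m/(awX^k)\le5$.

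Let $\mu$ be the weight supplied by Lemma \ref{lem5.1}. On restricting it, we may suppose that it is supported in one class $z_0$ modulo $R$. Its support lies in $[0,o(X^k)]$. Writing $\mathcal G(\alpha)=\sum_z\mu(z)e(\alpha z)$, we have
\begin{equation}\label{5.3}
\int_0^1|\mathcal G(\alpha)|^2\,{\rm d}\alpha=\sum_z\mu(z)^2\lesssim X^{1/(4k)-k}.
\end{equation}
Finally, fix a prime $x_0$ with $(\psi(x_0),R)=1$.

\begin{proof}[The proof of Theorem \ref{th1}]
Given a large integer $n$, define $X$ by $n=3awX^k$. Choose $c$ with $1\le c\le R$ so that $n'=n-c\psi(x_0)$ satisfies $n'-2z_0\equiv m_0\pmod R$. Consider the integral
\[
\int_0^1\mathcal G(\alpha)^2F(\alpha)^we(-n'\alpha)\,{\rm d}\alpha.
\]
On expanding $\mathcal G^2$ and applying \eqref{5.2}, we see that $\mathfrak M$ contributes $\gtrsim X^{w-k}$. By \eqref{5.1} and \eqref{5.3}, the contribution of $\mathfrak m$ is $\lesssim X^{w-k-1/(12k)}$. The integral is therefore positive. Hence $n$ is the sum of $2s+w$ $k$th powers of primes, $2r$ blocks, and the term $c\psi(x_0)$.

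This is a representation \eqref{1.3}, in which $C$ depends only on $k$ and $M$. It has $2s+w\le2k\log k+(2C_3+4)k$ terms with coefficient $1$, and the number of other terms is
\[
2r(k+1)+1\le\frac{4(k+1)\log k}{\log M}+2C_3(k+1)+1.
\]
Since $M$ is arbitrary and $C_3$ does not depend on $k$, the theorem follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th2}]
Let $\mathcal E$ be the set of integers $n'\equiv z_0+m_0\pmod R$, with $3\le n'/(wX^k)\le4$, that are not the sum of an element of the support of $\mu$ and $w$ $k$th powers of primes. Put $\mathcal K(\alpha)=\sum_{n'\in\mathcal E}e(-n'\alpha)$. The integral of $\mathcal GF^w\mathcal K$ over $[0,1)$ vanishes. By \eqref{5.1}--\eqref{5.3} and Schwarz's inequality, we deduce that
\[
|\mathcal E|X^{w-k}\lesssim\int_{\mathfrak m}|\mathcal GF^w\mathcal K|\,{\rm d}\alpha\lesssim X^{w-1/(3k)}X^{1/(8k)-k/2}|\mathcal E|^{1/2}.
\]
Thus $|\mathcal E|\lesssim X^{k-5/(12k)}$. Every integer $n$ has the form $n'+cx_0^k$, with $n'\equiv z_0+m_0\pmod R$ and $1\le c\le R$. On summing over a geometric progression of values of $X$, we conclude that all but $O(x^{1-1/(3k^2)})$ of the integers $n\le x$ have a representation \eqref{1.3} with at most $s+w+r(k+1)+1$ terms. Since $M$ is arbitrary, the theorem follows.
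\end{proof}

\begin{proof}[The proof of Theorem \ref{th3}]
The polynomial $\psi_1(v)=\psi(k!\,v)$ has integer coefficients. Let $a$ be its leading coefficient, and now put
\[
F(\alpha)=\sum_{X<v\le2X}e(\alpha\psi_1(v)).
\]
Define $\mathfrak M$ and $\mathfrak m$ as before, but with $1/4$ in place of $1/3$. When $\alpha\in\mathfrak m$, Dirichlet's theorem gives a reduced fraction $b/q$ with $|a\alpha-b/q|\le q^{-2}$ and $X^{1/4}\ll q\ll X^{k-1/4}$. Then \cite[Theorem 1.5]{Woo} yields $F(\alpha)\ll X^{1-1/(8k^2)}$, and \eqref{5.1} holds once more.

On $\mathfrak M$, which has measure $O(X^{1/2-k})$, the usual approximation to $F(\alpha)$ has error $O(X^{1/4})$. The standard major arc analysis (see \cite[Theorems 7.1--7.3]{Vau}) therefore shows that, when $2\le m/(awX^k)\le5$, the integral in \eqref{5.2} is $\mathfrak S(m)\mathfrak J(m)+o(X^{w-k})$. Here $\mathfrak J(m)\asymp X^{w-k}$, and
\[
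\mathfrak S(m)=\sum_{q=1}^\infty\,\sideset{}{^*}\sum_{b\bmod q}\Bigl(\frac1q\sum_{v=1}^qe(b\psi_1(v)/q)\Bigr)^we(-bm/q).
\]
The $q$th term of this series is $O(q^{1-w/k+\eps})$, and hence $O(q^{-2})$. Choose $q_0$ so that the terms with $q>q_0$ contribute at most $1/2$ in absolute value, and put $R=q_0!$. The remaining terms form a real function of $m$ with period $R$ and mean $1$. So $\mathfrak S(m)\ge1/2$ throughout some class $m_0$ modulo $R$, and \eqref{5.2} holds.

Since $\psi$ has no fixed prime divisor, the Chinese remainder theorem provides a positive integer $x_0$ with $\psi(x_0)>0$ and $(\psi(x_0),R)=1$. The proof of Theorem \ref{th1} now applies as it stands. It represents every large $n$ as a combination of at most $2s+w+2r(k+1)+1$ values of $\psi$, with bounded positive integer coefficients. This number does not depend on $\psi$, and the theorem follows.
\end{proof}

\end{document}
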